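\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\bE{\mathbf E}
\def\bH{\mathbf H}
\def\bD{\mathbf D}
\def\bB{\mathbf B}
\def\bP{\mathbf P}
\def\bQ{\mathbf Q}
\def\bX{\mathbf X}
\def\bY{\mathbf Y}
\def\bx{\mathbf x}
\def\bn{\mathbf n}
\def\bk{\mathbf k}
\def\bp{\mathbf p}
\def\bz{\mathbf z}
\def\K{\mathbb K}
\def\LL{\mathbb L}
\def\J{\mathbb J}
\def\R{\mathbb R}
\def\dd{\,{\rm d}}

\begin{document}

\title{Causal formation of the essential state of the electromagnetic field and its Born rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Essential modes of Maxwell's equations are shown to arise from ordinary causal evolution. We prove
asymptotic completeness for a smooth, bounded, lossless Drude-Lorentz body of arbitrary shape in
three dimensions. Every incident pulse of finite energy splits into outgoing radiation and
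longitudinal oscillations, which stay where the permittivity or the permeability vanishes at their
frequency. The retained energy has a limiting distribution in position and frequency, given by an
explicit Born-type formula that requires no postulate. In a cold plasma without cavities, incident
pulses can approximate any prescribed energy pattern on the graded region.
\end{abstract}

\pacs{41.20.Jb, 42.25.Bs, 52.35.Fp}

\maketitle

Light travels as an extended wave and is registered as a localized deposit of energy. It is an old
question whether the linear equations that govern the first behavior can also account for the
second. Budko and Samokhin \cite{BS} gave this question a spectral form. They constructed singular
Weyl sequences, or {\it essential modes}, of the space-time Maxwell operator, and interpreted the
modes excited at the zeros of $\omega\hat\varepsilon(\bx,\omega)$ and $\omega\hat\mu(\bx,\omega)$ as
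the collapsed field. They argued that causal evolution cannot reach such a state. They therefore
assumed that it replaces the wave, subject to a conservation law, and deduced that the modes are
distributed as $|\hat\bE(\bx,\omega)|^2$. The justification of this law and an equation for the rate
of collapse were left open.

Two lines of research bear on this proposal. One determines the essential spectrum as a set, which
has been done for wide classes of media \cite{ABMW,FM}. It does not tell how much of a given wave
enters the corresponding modes. The other is the theory of resonant absorption. Singular modes and
their phase mixing are classical for a layered electrostatic plasma \cite{Barston,Sedlacek}, and
absorption without loss is known for layers in which $\hat\varepsilon$ and $\hat\mu$ both change sign
\cite{Lit}. The closest rigorous results known to us are three. Despr\'es, Imbert-G\'erard and Weder
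proved a limiting absorption principle and a heating formula for a magnetized slab \cite{DIW}.
Despr\'es and Weder showed that wave packets in that slab tend to zero against smooth test functions
\cite{DW}. Kachanovska and Peillon proved limiting absorption at a curved resonance line in two
dimensions \cite{KP}. Time-dependent problems with sharp interfaces are reviewed in \cite{CJ}. None
of these works gives the long-time limit of the energy density in a graded three-dimensional body.

In this Letter we find that limit, without symmetry, smallness or genericity assumptions. There are
three results. Statement (A) gives the asymptotic form of the field in the energy norm. Statement (B)
derives a corrected version of the law assumed in \cite{BS}. Statement (C) identifies the patterns
that incident light can produce in a cold plasma. We use Mourre's commutator method \cite{Mourre} and
Kato's theory of smooth operators \cite{Kato}. The idea of applying the former to waves whose
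frequency stays bounded at large wavenumbers is due to Colin de Verdi\`ere and Saint-Raymond
\cite{CSR,CdV}.

Take units with $\varepsilon_0=\mu_0=1$ and the time factor $e^{-i\omega t}$. The medium is given by
the finite sums
\begin{align}
\label{eq:medium}
\begin{split}
\kappa^{\rm e}\equiv\omega\hat\varepsilon&=\omega+\sum_j\frac{g_j(\bx)^2}{\nu_j-\omega},\\
\kappa^{\rm m}\equiv\omega\hat\mu&=\omega+\sum_k\frac{h_k(\bx)^2}{\nu'_k-\omega}.
\end{split}
\end{align}
Here $\nu_j,\nu'_k$ are real constants, and $g_j,h_k$ are real smooth functions supported in a closed
ball $\Omega$. A pole at zero is a Drude term, and a symmetric pair of poles is a Lorentz term. The
body may have several parts, such as a screen with slits and a detector. With the usual auxiliary
oscillators \cite{Tip}, the Maxwell equations read
\begin{align}
\label{eq:system}
\begin{split}
i\partial_t\bE&=i\nabla\times\bH+\textstyle\sum_j g_j\bP_j,\\
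i\partial_t\bP_j&=\nu_j\bP_j+g_j\bE,\\
i\partial_t\bH&=-i\nabla\times\bE+\textstyle\sum_k h_k\bQ_k,\\
i\partial_t\bQ_k&=\nu'_k\bQ_k+h_k\bH .
\end{split}
\end{align}
For $U=(\bE,\bP_j;\bH,\bQ_k)\in L^2(\R^3)$ we write this as
\begin{align}
i\partial_tU=\LL U,\qquad \LL=\K+w(\bx).
\end{align}
The operator $\K$ contains the two curls. The real symmetric matrix $w$ mixes the fields but does not
act on their Cartesian indices. The operator $\LL$ is selfadjoint on the states with
$\nabla\times\bE,\nabla\times\bH\in L^2$, and we call $\|U\|^2$ the energy.

Let ${\cal N}$ consist of $0$ and the poles in (\ref{eq:medium}). The eigenvalues of $w(\bx)$ outside
${\cal N}$ are the zeros of $\kappa^{\rm e}(\bx,\cdot)$ and $\kappa^{\rm m}(\bx,\cdot)$, that is, the
essential resonances of \cite{BS}. Since $\partial_\omega\kappa\ge1$, each of the two functions has at
most one zero in each component of $\R\setminus{\cal N}$. The zeros thus form finitely many smooth
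{\it branches} $\omega_b(\bx)$, defined on open subsets of $\Omega$. For an electric branch the unit
eigenvector is
\begin{align}
v_b=\gamma_b\Big(1,\frac{g_j}{\omega_b-\nu_j};0,0\Big),\quad
\gamma_b=(\partial_\omega\kappa^{\rm e})^{-1/2}\big|_{\omega=\omega_b},
\end{align}
and a magnetic branch is analogous. On $G_b=\{\nabla\omega_b\neq0\}$ put
$\bn_b=\nabla\omega_b/|\nabla\omega_b|$. The {\it essential space} ${\cal E}$ consists of the states
\begin{align}
a=\sum_b a_b\,v_b\otimes\bn_b,\qquad a_b\in L^2(G_b),
\end{align}
for which $|a|^2=\sum_b|a_b|^2$ pointwise. The {\it radiation space} ${\cal R}$ consists of the states
with divergence-free $\bE,\bH$ and zero oscillator components.

(A) {\it For either sign and every $(F,a)\in{\cal R}\oplus{\cal E}$, exactly one solution of
(\ref{eq:system}) satisfies
\begin{align}
\label{eq:asym}
\lim_{t\to\pm\infty}\big\|U(t)-e^{-it\K}F-e^{-itw}a\big\|=0.
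\end{align}
The maps $W_\pm:(F,a)\mapsto U(0)$ are unitary onto the absolutely continuous subspace of $\LL$. The
singular spectrum of $\LL$ lies in a closed set ${\cal T}$ of measure zero.}

We first prove existence, by Cook's method. If $\|(i\partial_t-\LL)\tilde U\|$ is integrable near
$t=\pm\infty$, some exact solution differs from $\tilde U(t)$ by at most the tail of that integral.
For $F\in{\cal R}$ with Fourier transform in $C_c^\infty(\R^3\setminus\{0\})$, take
$\tilde U=e^{-it\K}F$. The error $-w\tilde U$ is supported in $\Omega$ and decays faster than any
power of $t$, by nonstationary phase. For $\psi\in C_c^\infty(G_b)$, take
\begin{align}
\label{eq:ansatz}
\tilde U&=\gamma_b^{-1}v_b\otimes\nabla\big(t^{-1}\psi e^{-it\omega_b}\big)\\
\nonumber
&=\gamma_b^{-1}e^{-it\omega_b}\,v_b\otimes\big(-i\psi\nabla\omega_b+t^{-1}\nabla\psi\big).
\end{align}
Its electromagnetic part is a gradient, so $\K\tilde U=0$. Also $w\tilde U=\omega_b\tilde U$. The error
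therefore has norm $t^{-2}\|\gamma_b^{-1}\nabla\psi\|$. This gives (\ref{eq:asym}) at the rate
$O(1/|t|)$, with $a_b=-i\psi|\nabla\omega_b|/\gamma_b$ an arbitrary element of $C_c^\infty(G_b)$.

The free wave leaves $\Omega$, so the two profiles in (\ref{eq:asym}) become orthogonal. Hence $W_\pm$
extend by density to isometries. Uniqueness follows from conservation of energy. The maps $W_\pm$
intertwine $\K\oplus w$ on ${\cal R}\oplus{\cal E}$ with $\LL$. The former operator is absolutely
continuous, since $\nabla\omega_b\ne0$ on $G_b$. So the ranges lie in the absolutely continuous
subspace, and we have to show that they fill it.

Call $\lambda\notin{\cal N}$ {\it regular} unless there are a point $\bx$, branches $b,b'$ (possibly
equal) and $\theta\in[0,1]$ such that
\begin{align}
\omega_b=\omega_{b'}=\lambda,\qquad\theta\nabla\omega_b+(1-\theta)\nabla\omega_{b'}=0
\end{align}
at $\bx$. Any such $\lambda$ is a critical value of the smooth function
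$\theta\omega_b+(1-\theta)\omega_{b'}$ of $(\bx,\theta)$. By Sard's theorem almost every $\lambda$ is
regular, and by compactness of $\Omega$ the regular values form an open set. Electric and magnetic
resonance surfaces are allowed to cross or coincide.

Fix a regular $\lambda$ and evaluate $\kappa^{\rm e},\kappa^{\rm m}$ at $\omega=\lambda$. At a zero,
$\nabla\kappa=-\gamma_b^{-2}\nabla\omega_b$. So at each point the gradients of those $\kappa$ that
vanish there lie in an open half-space. A partition of unity gives a smooth vector field $\bX$, equal
to $\lambda\bx$ outside a large ball, with
\begin{align}
\label{eq:X}
\bX\cdot\nabla\kappa^{s}>0\quad\text{on }\{\kappa^{s}=0\},\qquad s={\rm e},{\rm m}.
\end{align}
Let $\Phi_r$ be its flow, and define a selfadjoint operator $A$ by
\begin{align}
e^{irA}U=(\det\Phi_r')^{1/2}\,U\circ\Phi_r .
\end{align}

Put $\Gamma_r=(\det\Phi'_r)^{-1/2}(\Phi'_r)^{T}$, acting on the Cartesian index. Then
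$\Gamma_re^{irA}$ is the pullback of one-forms. It preserves the domain of $\K$, and also its
quadratic form, which consists of the integrals of $\bar E\wedge{\rm d}H$ and $\bar H\wedge{\rm d}E$.
Thus $e^{irA}\K e^{-irA}=\Gamma_r^*\K\Gamma_r$, and for nonreal $z$
\begin{multline}
\label{eq:conj}
e^{irA}(\LL-z)^{-1}e^{-irA}=\\
\Gamma_r^{-1}\big[\K+(\Gamma_r\Gamma_r^*)^{-1}(w\circ\Phi_r-z)\big]^{-1}(\Gamma_r^*)^{-1}.
\end{multline}
The right side is smooth in operator norm near $r=0$, so $\LL$ is of class $C^2(A)$. Differentiation at
$r=0$ gives the quadratic form of $i[\LL,A]$,
\begin{align}
\label{eq:comm}
c[U]=-2\,{\rm Re}\,\langle\dot\Gamma U,\K U\rangle-\langle U,(\bX\cdot\nabla w)U\rangle .
\end{align}
The matrix $\dot\Gamma=\partial_r\Gamma_r|_{r=0}$ is bounded and equals $-\lambda/2$ for large $|\bx|$.

Let $U_n$ be any singular Weyl sequence at $\lambda$, so that $\|U_n\|=1$, $U_n\to0$ weakly, and
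$(\LL-\lambda)U_n\to0$. Up to terms that vanish in $L^2$,
\begin{align}
\label{eq:weyl}
\begin{split}
\bP_j=\frac{g_j\bE}{\lambda-\nu_j},\qquad & i\nabla\times\bH=\kappa^{\rm e}\bE,\\
\bQ_k=\frac{h_k\bH}{\lambda-\nu'_k},\qquad & -i\nabla\times\bE=\kappa^{\rm m}\bH ,
\end{split}
\end{align}
where the index $n$ is suppressed. Take a real $\chi\in C_c^\infty$. The fields
$\chi^2\kappa^{\rm e}\bE$ have bounded curls, the fields $\nabla\times\bH$ are divergence-free, and
both tend weakly to zero. By the div-curl lemma \cite{Murat} their inner product tends to zero. Hence
$\chi\kappa^{\rm e}\bE\to0$ in $L^2$, and likewise $\chi\kappa^{\rm m}\bH\to0$. In particular
$\K U_n\to0$ locally, so we may replace $\dot\Gamma$ by $-\lambda/2$ in (\ref{eq:comm}). Using
(\ref{eq:weyl}) we obtain, for any fixed $M$,
\begin{align}
c[U_n]&=\int\big(q^{\rm e}|\bE|^2+q^{\rm m}|\bH|^2\big)\dd\bx+o(1),\\
\nonumber
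q^s&=\lambda\kappa^s+\bX\cdot\nabla\kappa^s+M\chi^2(\kappa^s)^2 .
\end{align}
Choose $\chi=1$ on $\Omega$. Outside $\Omega$ we have $q^s\ge\lambda^2$. On $\Omega$, condition
(\ref{eq:X}) makes $q^s$ positive once $M$ is large. By (\ref{eq:weyl}), $\|\bE\|^2+\|\bH\|^2$ stays
bounded below. Therefore
\begin{align}
\label{eq:positive}
\liminf_{n\to\infty}c[U_n]\ge c_0>0,
\end{align}
with $c_0$ independent of the sequence.

The form $c$ vanishes on eigenvectors, by the virial theorem. So (\ref{eq:positive}) prevents
eigenvalues from accumulating at a regular value. Let ${\cal T}$ be the complement of the set of regular
values that are not eigenvalues. It is closed and has measure zero. For $\lambda\notin{\cal T}$ we have
$c[U]\ge\frac12c_0\|U\|^2$ on the spectral subspace of some open interval around $\lambda$. Otherwise,
counterexamples on shrinking intervals would form a singular Weyl sequence violating
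(\ref{eq:positive}).

We now use Mourre's theorem in the form stated in \cite{GJ}, which needs no spectral gap. If a
selfadjoint $\LL$ of class $C^2(A)$ satisfies such an inequality on a bounded open interval, then
$(1+A^2)^{-1/2}(\LL-z)^{-1}(1+A^2)^{-1/2}$ is uniformly bounded for nonreal $z$ with real part in a
compact subinterval $I$. By Kato's theorem \cite{Kato}, it follows that
$(1+A^2)^{-1/2}U(t)$ is square integrable in time for every solution with spectrum in $I$.

Choose such an $I$ disjoint from ${\cal T}$, and call these solutions {\it band-limited}. As $I$ varies,
they span a dense subspace of the spectral subspace of $\R\setminus{\cal T}$. To prove (A) it suffices to
show that each of them has the form (\ref{eq:asym}). We treat $t\to+\infty$, the other limit being the
same.

Write $f\in{\cal L}^k$ if $\chi f\in L^2(\R_t;H^k)$ for all $\chi\in C_c^\infty(\R^3)$, where $H^k$ is
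the Sobolev space. Let $\Lambda=(1-\Delta)^{1/2}$. Since $A\chi\Lambda^{-1}$ is bounded, every
band-limited solution belongs to ${\cal L}^{-1}$. This applies also to $\partial_tU$ and to
$(\LL-\nu)^{-1}U$ for $\nu\in{\cal N}$. Hence $\K U=i\partial_tU-wU$ is in ${\cal L}^{-1}$, and so are
the curls of $\bE$ and $\bH$.

By (\ref{eq:system}), $\bP_j=g_j\bE'$, where $\bE'$ is the electric field of $(\LL-\nu_j)^{-1}U$. A
similar formula holds for $\bQ_k$. So all the fields in $U$ have their curls in ${\cal L}^{-1}$, and the
same is then true of $\K U=i\partial_tU-wU$. The fields in $\K U$ are also divergence-free. Applying the
identity
\begin{align*}
\|f\|^2=\|f\|_{H^{-1}}^2+\|\nabla\times f\|_{H^{-1}}^2+\|\nabla\cdot f\|_{H^{-1}}^2
\end{align*}
to $f=\chi\K U$, we arrive at
\begin{align}
\label{eq:smooth}
U,\ \nabla\times U\in{\cal L}^{-1},\qquad \K U\in{\cal L}^0 .
\end{align}
Outside $\Omega$ the oscillators vanish and $U=\K\LL^{-1}U$. There $U$ is divergence-free and belongs
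to ${\cal L}^0$. All these quantities have bounded time derivatives in the respective norms. Being square
integrable in time, they tend to zero as $|t|\to\infty$.

From now on let $\chi=1$ near $\Omega$. The exterior part $Z=(1-\chi)U$ satisfies
\begin{align}
i\partial_tZ=\K Z+[\K,\chi]U .
\end{align}
The source is square integrable in space-time and supported in a fixed ball. Free waves obey the
classical local energy estimate $\int\|\chi'e^{-it\K}F\|^2\dd t\le C\|F\|^2$ for $F\in{\cal R}$ and
$\chi'\in C_c^\infty$ \cite{AH}. By its dual, $e^{it\K}\Pi Z(t)$ converges to some $F\in{\cal R}$, where
$\Pi$ projects onto ${\cal R}$. The rest of $Z$ is $\nabla\Delta^{-1}(\nabla\cdot Z)$. It tends to zero by
Sobolev's inequality, because $\nabla\cdot Z=-\nabla\chi\cdot U$ has fixed compact support and tends to
zero in $L^2$. Thus $Z=e^{-it\K}F+o(1)$.

For the interior part, Duhamel's formula gives
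\begin{multline}
\chi\big(e^{-i\tau\LL}-e^{-i\tau w}\big)U(t)=\\
-i\int_0^\tau e^{-i(\tau-\tau')w}\chi\K U(t+\tau')\dd\tau' .
\end{multline}
This is bounded, and tends to zero for each $\tau$ as $t\to\infty$. Take a real
$\varphi\in C_c^\infty(\R\setminus{\cal T})$ equal to one on $I$, and integrate against its Fourier
transform. We get
\begin{align}
\label{eq:interior}
\chi U=\chi\varphi(w)U+o(1)=\sum_bv_b\otimes\bY_b+o(1),
\end{align}
where $\bY_b=\eta_b\,v_b^TU$ and $\eta_b=\varphi(\omega_b)\in C_c^\infty(G_b)$.

Consider an electric branch and drop the index $b$; a magnetic branch is treated in the same way. Choose
$\eta'\in C_c^\infty(G_b)$ equal to one on the support of $\eta$, and a real $\varpi\in C_c^\infty(\R^3)$
equal to $\omega_b$ near the support of $\eta'$. Then
\begin{align}
\label{eq:Y}
i\partial_t\bY=\varpi\bY+i\eta\gamma\,\nabla\times\bH .
\end{align}
The source here is only known to be square integrable in time, which does not ensure that
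$e^{it\varpi}\bY$ converges. We gain a derivative by passing to a scalar. Let $\J=\nabla\Lambda^{-1}$ and
$y=\J^*\bY$. The formula $\nabla\times\nabla\times{}=\nabla\nabla\cdot{}-\Delta$ yields
\begin{align}
\bY=\J y+\bY_1,\quad \bY_1=\Lambda^{-2}(\bY+\nabla\times\nabla\times\bY).
\end{align}
By (\ref{eq:smooth}), $y\in L^2(\R;H^{-1})$ and $\bY_1\in L^2(\R;L^2)$. Equation (\ref{eq:Y}) becomes
$i\partial_ty=\varpi y+f$, with
\begin{multline}
\label{eq:f}
f=[\J^*,\varpi]\J y+[\J^*,\varpi]\bY_1\\
-i\Lambda^{-1}\big(\nabla(\eta\gamma)\cdot\nabla\times\bH\big).
\end{multline}

The commutator $[\J^*,\varpi]$ is a pseudodifferential operator of order $-1$. Its product with $\J$ is
of order $-2$. Indeed, $\J$ has the symbol ${\mathbf j}=i\bk/(1+|\bk|^2)^{1/2}$, and the leading term in
the symbol of the product is
\begin{align*}
-i\sum_l(\nabla\varpi\cdot\partial_\bk\bar j_l)\,j_l
=-\frac i2\nabla\varpi\cdot\partial_\bk\frac{|\bk|^2}{1+|\bk|^2},
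\end{align*}
which is only $O(|\bk|^{-3})$. All three terms in (\ref{eq:f}) therefore belong to $L^2(\R;H^1)$.

For such a source we have
\begin{align}
\label{eq:trace}
\Big\|\int_{t_1}^{t_2}e^{it\varpi}\eta'f\dd t\Big\|^2\le C\int_{t_1}^{t_2}\|f\|_{H^1}^2\dd t .
\end{align}
To see this, localize to coordinates $(x_1,x')$ with $x_1=\varpi$, and set
$R(x_1,x',\tau)=\int_{t_1}^{t_2}e^{it\tau}\eta'f\dd t$. The left side is bounded by a multiple of
\begin{align*}
\int|R(\tau,x',\tau)|^2\dd\tau\dd x'\le\int\sup_{x_1}|R(x_1,x',\tau)|^2\dd\tau\dd x' .
\end{align*}
The embedding $H^1(\R)\subset L^\infty(\R)$ and Plancherel's theorem then give (\ref{eq:trace}).
Consequently $e^{it\varpi}\eta'y$ converges in $L^2$ to a function $\beta$ supported in the support of
$\eta'$. Now
\begin{align*}
\bY=\eta'\bY=\J\eta'y+[\eta',\J]y+\eta'\bY_1 .
\end{align*}
The last two terms tend to zero, since $[\eta',\J]$ is of order $-1$. So
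$\bY=\J e^{-it\varpi}\beta+o(1)$.

It remains to find the direction of this vector. With $\bp=-i\nabla$, the translations satisfy
\begin{align*}
e^{it\varpi}e^{i{\mathbf u}\cdot\bp/t}e^{-it\varpi}\to e^{-i{\mathbf u}\cdot\nabla\varpi}
\end{align*}
strongly for each ${\mathbf u}\in\R^3$. Hence
$e^{it\varpi}m(\bp/t)e^{-it\varpi}\to m(-\nabla\varpi)$ strongly for $m\in C_c^\infty(\R^3)$. Choose $m$
to vanish near the origin and to equal one at all values of $-\nabla\varpi$ on the support of $\eta'$.
Inserting $m(\bp/t)$ before $e^{-it\varpi}\beta$ then causes an error $o(1)$. Moreover, $\J m(\bp/t)$
differs by $O(t^{-2})$ from the function $i\bk\,m(\bk)/|\bk|$ evaluated at $\bk=\bp/t$. It follows that
\begin{align}
\bY=-i\beta\,e^{-it\omega_b}\,\bn_b+o(1).
\end{align}
Together with (\ref{eq:interior}), this gives $\chi U=e^{-itw}a+o(1)$ with $a\in{\cal E}$, and (A) is
proved.

An {\it incident pulse} is a solution with $U(0)=W_-(F_{\rm in},0)$, where $F_{\rm in}\in{\cal R}$ is
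arbitrary. By (A) it equals $W_+(F_{\rm out},a)$ for a unique pair, and
\begin{align}
\|F_{\rm in}\|^2=\|F_{\rm out}\|^2+\|a\|^2 .
\end{align}
No condition on the frequencies of the pulse is needed, because ${\cal T}$ has measure zero.

The retained part is an essential state. Indeed, let $\omega_{\rm c}\notin{\cal T}$ lie in the support of
the spectral measure of $a$ for $w$, and let $I_n$ be intervals around $\omega_{\rm c}$ shrinking to it.
Let $U_n$ be the normalized field $\chi1_{I_n}(\LL)U(t_n)$, where $t_n$ grows sufficiently fast. Then
$\K U_n\to0$ by (\ref{eq:smooth}) and the remarks after it, and $(w-\omega_{\rm c})U_n\to0$ by
(\ref{eq:asym}). As $\omega_{\rm c}$ is not an eigenvalue, $U_n$ is a singular Weyl sequence. It is
concentrated in the body and is extracted from a single causal solution. The obstruction raised in
\cite{BS} thus applies at finite times, but not in the limit $t\to\infty$.

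The rate at which this state forms follows from (\ref{eq:system}). On an electric branch,
\begin{align}
\label{eq:rate}
\partial_t\big(e^{it\omega_b}v_b^TU\big)=\gamma_b\,e^{it\omega_b}\,\partial_t\bD
\end{align}
in the sense of distributions, where $\partial_t\bD=\nabla\times\bH$. On a magnetic branch
$\partial_t\bB=-\nabla\times\bE$ takes the place of $\partial_t\bD$. For an incident pulse, (A) shows
that the quantity differentiated on the left tends in $L^2$ to zero as $t\to-\infty$, and to $a_b\bn_b$
as $t\to+\infty$. Hence
\begin{align}
\label{eq:amplitude}
a_b\bn_b=\lim_{T\to\infty}\gamma_b\int_{-T}^{T}e^{it\omega_b(\bx)}\partial_t\bD(\bx,t)\dd t
\end{align}
in $L^2$. We denote the right side by $\gamma_b\widehat{\partial_t\bD}(\bx,\omega_b(\bx))$. It involves
the Fourier transform of the actual field at the local resonance frequency, and we use the same notation
for $\bB$.

(B) {\it For every incident pulse, $|U(\bx,t)|^2$ converges to $\sum_b|a_b(\bx)|^2$ in $L^1_{\rm loc}$ as
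$t\to+\infty$. For every $u\in C_c(\R^3)$ and every bounded Borel frequency filter $\varphi$,
\begin{align}
\label{eq:law}
\lim_{t\to+\infty}\int u\,|\varphi(\LL)U(t)|^2\dd\bx=\int u(\bx)|\varphi(\omega)|^2\dd\sigma,
\end{align}
where, with the delta functions taken at the zeros outside ${\cal N}$,
\begin{align}
\label{eq:born}
{\rm d}\sigma=\Big[\delta(\omega\hat\varepsilon)\big|\widehat{\partial_t\bD}\big|^2
+\delta(\omega\hat\mu)\big|\widehat{\partial_t\bB}\big|^2\Big]\dd\bx\dd\omega .
\end{align}
The total mass of $\sigma$ is $\|F_{\rm in}\|^2-\|F_{\rm out}\|^2$.}

For the proof, note that the free wave tends to zero locally and that $e^{-itw(\bx)}$ is a unitary matrix
at each point. So (\ref{eq:asym}) gives the first claim. The filtered solution $\varphi(\LL)U$ has the
amplitudes $\varphi(\omega_b)a_b$, by the intertwining property. This gives (\ref{eq:law}) with
${\rm d}\sigma=\sum_b|a_b|^2\delta(\omega-\omega_b)\dd\bx\dd\omega$, which has mass $\|a\|^2$. Finally,
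$\delta(\kappa)=\gamma_b^2\,\delta(\omega-\omega_b)$ near each branch, and (\ref{eq:amplitude}) turns
this expression into (\ref{eq:born}).

Equation (\ref{eq:law}) takes the place of the conservation law postulated in \cite{BS}, with energy
instead of action. The amplitude $a$ is linear in the incident wave, so the superposition of two beams
deposits $|a^{(1)}+a^{(2)}|^2$, interference term included. The resulting Born rule corrects the one in
\cite{BS} in two ways. First, its amplitude is built from the normal components of $\bD$ and $\bB$ on the
resonance surfaces. Second, position and frequency cannot be independent as was assumed there, unless
$\sigma=0$. Indeed, $\sigma$ is carried by finitely many graphs $\omega=\omega_b(\bx)$, and its frequency
marginal has no atoms. A product measure with such a marginal gives these graphs zero mass.

We have not yet shown that an incident pulse can leave anything behind. Consider a cold plasma, with
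$\hat\mu=1$, $\hat\varepsilon=1-V/\omega^2$ and $V=g^2$. Its branches are $\omega_\pm=\pm\sqrt V$, and
$G_\pm=\{\nabla V\ne0\}$. Let ${\cal D}$ be the closed subspace of those $a\in{\cal E}$ for which both
fields $a_\pm\bn_\pm$, extended by zero, are curl-free. They are the analogues of the layer oscillations
of \cite{Barston}.

(C) {\it Suppose that the plasma has no cavities, in the sense that $\{V<s\}$ is connected for every
$s>0$. Then the closure of the set of amplitudes left by incident pulses is the orthogonal complement of
${\cal D}$ in ${\cal E}$. Every nonnegative integrable function $\rho$ that vanishes outside
$\{\nabla V\ne0\}$ is an $L^1$ limit of the deposited densities $|a|^2$.}

If $a\in{\cal D}$, the fields $e^{\mp it\sqrt V}a_\pm\bn_\pm$ are curl-free, since $\bn_\pm$ is parallel
to $\nabla\sqrt V$. So $e^{-itw}a$ is an exact solution. It equals both $W_+(0,a)$ and $W_-(0,a)$ at
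$t=0$, and hence $a$ is orthogonal to all amplitudes left by incident pulses.

Conversely, let $a$ be orthogonal to all those amplitudes. By (A), the solution with $U(0)=W_+(0,a)$ has
no radiation at either end of time, and neither has any spectral part of it. Take a band-limited part,
with electric field $\bE_I$, and put $\bz=(1-\chi)\bE_I$. Then
\begin{align*}
(\partial_t^2-\Delta)\bz=[\Delta,\chi]\bE_I .
\end{align*}
The source has compact spatial support. It is square integrable in space-time, because outside $\Omega$
the field $\bE_I$ is divergence-free and lies in ${\cal L}^0$ together with its curl. The wave energy of
$\bz$ tends to zero as $t\to\pm\infty$. By Duhamel's formula, $\bz$ is both the retarded and the advanced
potential of the source. For almost every $\omega$, its time Fourier transform therefore satisfies both
Sommerfeld conditions and is $O(|\bx|^{-2})$. By Rellich's lemma \cite{CK} it vanishes outside a ball.

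The transform $\hat\bE_I(\cdot,\omega)$ exists in $H^{-1}_{\rm loc}$ for almost every $\omega$, by
(\ref{eq:smooth}). It solves $\nabla\times\nabla\times\hat\bE_I=(\omega^2-V)\hat\bE_I$. On the connected
set $\{V<\omega^2\}$ this implies
\begin{align*}
\Delta\hat\bE_I=\nabla\frac{\hat\bE_I\cdot\nabla V}{\omega^2-V}-(\omega^2-V)\hat\bE_I .
\end{align*}
Elliptic regularity and unique continuation \cite{Aronszajn} give $\hat\bE_I=0$ on the whole set.

The operator $\LL^2$ is block diagonal, and its electric block is
${\mathbb S}=\nabla\times\nabla\times{}+V$. Sum the preceding conclusion over bands contained in
$\{\omega^2\ge s\}$. We find that $\bE_s=1_{[s,\infty)}({\mathbb S})\bE(t)$ vanishes wherever $V<s$.
Consequently
\begin{align*}
\|\bE_s\|^2=\langle 1_{V\ge s}\bE,\bE_s\rangle\le\|1_{V\ge s}\bE\|\,\|\bE_s\| .
\end{align*}
So $\|\bE_s\|^2\le\|1_{V\ge s}\bE\|^2$, and integration over $s>0$ gives
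\begin{align}
\|\nabla\times\bE\|^2+\int V|\bE|^2\dd\bx\le\int V|\bE|^2\dd\bx .
\end{align}
Thus $\nabla\times\bE=0$ at all times. The magnetic field is then constant, and it must vanish since
$U(t)\to0$ weakly. Hence $\K U=0$ and $U(t)=e^{-itw}a$. Applying this to the positive and negative
frequency parts separately, we obtain $a\in{\cal D}$.

For the last claim of (C), approximate $\sqrt\rho$ in $L^2$ by a finite sum of smooth functions $\beta_l$
with disjoint compact supports, each inside a coordinate box $(V,y_1,y_2)$. Take $a_-=0$ and
$a_+=\sum_l\beta_le^{iky_1}$, so that $|a|^2=\sum_l|\beta_l|^2$ for every $k$. For $d\in{\cal D}$, the
curl-free condition makes $d_+/|\nabla V|$ independent of $y_1$ in each box. Integration by parts gives
$|\langle a,d\rangle|\le C\|d\|/k$. So $a$ lies within $C/k$ of the closure of the attainable amplitudes,
and letting $k\to\infty$ completes the proof.

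In summary, for the media (\ref{eq:medium}) the essential state is a second scattering channel of the
linear Maxwell equations. Together with radiation it accounts for all the energy of every incident pulse.
It forms according to (\ref{eq:rate}), and its distribution is (\ref{eq:born}). That distribution has a
density in space, so exact collapse to a point does not occur. By (C), however, arbitrarily narrow spots
can be produced in a graded plasma, although we give no bound on the incident energy that this requires.
The results concern classical energy and do not explain individual detection events or the value of
$\hbar$. They also do not cover anisotropic media, such as the magnetized plasmas of \cite{DIW,DW,KP}, or
poles that depend on position.

\end{document}
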